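\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bub}{\mathrm{Bub}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bf Planar ladder integrals for top-pair production with a closed top loop:
exactly three elliptic curves at every loop order\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We consider the planar $L$-loop ladder in which a closed top loop is joined to an on-shell top pair by $L-1$ boxes with gluon rails.
For $L=2$ this is the double box computed by Adams, Chaubey and Weinzierl.
For every $L\ge 2$ we evaluate the scalar integral in four dimensions as a one-fold integral of multiple polylogarithms of weight $2L-1$, with an alphabet independent of $L$.
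We prove that it is an iterated integral whose kernels involve only the three elliptic curves of the double box, and that none of the three can be removed.
In particular, no member of the family, including the double box, can be written in terms of elliptic multiple polylogarithms on one or two elliptic curves.
\end{abstract}

\section{Introduction}

Accurate predictions for top-pair production require multi-loop Feynman integrals with internal masses.
Once a closed top loop is present, these integrals leave the class of multiple polylogarithms.
The basic example is the planar double box with a closed top loop.
Adams, Chaubey and Weinzierl computed its master integrals as iterated integrals and found that the kernels depend on three different elliptic curves $E^{(a)}$, $E^{(b)}$ and $E^{(c)}$ \cite{ACW1,ACW2}.
The result was used for the leading-colour amplitudes \cite{Badger}.
M\"uller and Weinzierl obtained an $\eps$-form for a sub-topology with two of the curves \cite{MW}.
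Recently Buccioni, Nega, Sauer, Tancredi and Wagner obtained an $\eps$-form for all two-loop master integrals of top-pair production, together with the complete amplitudes \cite{Buccioni}.

These calculations leave two questions open.
The first is what happens beyond two loops.
Adding loops often produces Calabi-Yau manifolds of growing dimension \cite{traintracks}.
Ladders whose geometry stays fixed are known for massless propagators.
They are polylogarithmic \cite{UD} or involve a single elliptic curve \cite{ladders,CHT}.
We are not aware of a result for the ladder with a closed top loop at three or more loops.

The second question is whether three curves are really needed.
The authors of \cite{ACW2} expected that the double box cannot be written in terms of elliptic multiple polylogarithms \cite{BL,BDDPT}, since these belong to a single curve.
This does not follow from the differential equation alone.
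A curve which occurs in a system can drop out of one particular solution at one particular order in $\eps$.
Moreover, curves with different $j$-invariants can be isogenous, in which case they have the same periods up to algebraic factors.

In this article we answer both questions for the scalar $L$-loop ladder $I_L$ in four dimensions.
For all $L\ge2$ we derive, in units of the top mass,
\begin{equation}
 I_L=\frac{1}{(-s)^L}\int_4^\infty\frac{d\rho}{w^{(b)}(\rho)}\,F_L(\rho).
\end{equation}
Here $d\rho/w^{(b)}$ is the holomorphic differential on $E^{(b)}$, and $F_L$ is an explicit combination of multiple polylogarithms of weight $2L-1$.
We then determine the non-solvable part of the monodromy of $I_L$.
It is the same for all $L$ and consists of the monodromies of the three curves.
It follows that $I_L$ can be built by iterated integration from the periods of a given set of elliptic curves if and only if this set contains $E^{(a)}$, $E^{(b)}$ and $E^{(c)}$ up to isogeny.

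Several of our tools are borrowed.
Loop-by-loop Feynman parametrisation and one-fold integrals over polylogarithms were used for other elliptic integrals in \cite{dbox,HM,traintracks,ladders,CHT}.
Triangular differential equations for finite four-dimensional integrals go back to Caron-Huot and Henn \cite{CHH}.
We also use Mandelstam's double discontinuity \cite{Mandelstam} and Picard-Lefschetz theory \cite{Pham}.
Arguments which exclude ordinary polylogarithms for other integrals were given by Brown and Duhr \cite{BD} and by McCune and Schwartz \cite{MS}, one of the latter by means of monodromy.

Section~\ref{s:not} fixes the notation and section~\ref{s:curves} describes the three curves.
In section~\ref{s:rep} we derive the integral representation, and in section~\ref{s:de} the differential equations for its integrand.
Section~\ref{s:mon} treats the monodromy.
The theorems are collected in section~\ref{s:res}, and section~\ref{s:con} concludes.
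An appendix contains the convergence estimates.

\section{Notation and definitions}
\label{s:not}

\subsection{The ladder integrals}

As in \cite{ACW2} we have $p_1^2=p_2^2=0$, $p_3^2=p_4^2=m^2$, $s=(p_1+p_2)^2$ and $t=(p_2+p_3)^2$.
We set $m=1$ and
\begin{equation}
 S=-s,\qquad T=1-t,\qquad \kappa=1+\frac4S .
\end{equation}
The dual points are $x_A=0$, $x_B=p_1+p_2$, $x_C=p_2$ and $x_D=-p_3$.
Squares of dual distances carry the Euclidean sign, so that
$x_{AB}^2=S$, $x_{AC}^2=x_{BC}^2=0$, $x_{AD}^2=x_{BD}^2=-1$ and $x_{CD}^2=-t$.
We define
\begin{equation}
 A=(y-x_A)^2,\quad B=(y-x_B)^2,\quad C=(y-x_C)^2,\quad D=(y-x_D)^2+1 ,
\end{equation}
and a subscript $j$ means evaluation at $y=y_j$.
The $L$-loop ladder is
\begin{equation}
\label{def}
 I_L=\int\prod_{j=0}^{L-1}\frac{d^4y_j}{\pi^2}\,
 \frac{1}{(A_0+1)(B_0+1)(C_0+1)(y_{01}^2+1)\,D_{L-1}}
 \prod_{j=1}^{L-1}\frac1{A_jB_j}\prod_{j=1}^{L-2}\frac1{y_{j,j+1}^2}.
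\end{equation}
The loop $y_0$ is the top loop and $D_{L-1}$ is the top propagator between the two external top quarks.
All other lines are massless.
The integral $I_2$ is the double box $I_{1111111}$ of \cite{ACW2} at $\eps=0$.

\subsection{The Feynman parameter representation}

For a polynomial $Q(y)=ay^2-2b\cdot y+c$ we put $\langle Q\rangle=ac-b^2$.
The Feynman parametrisation of a box reads
\begin{equation}
\label{box}
 \int\frac{d^4y}{\pi^2}\frac1{Q_0Q_1Q_2Q_3}
 =\int_0^\infty\frac{dx_1dx_2dx_3}{\langle Q_0+x_1Q_1+x_2Q_2+x_3Q_3\rangle^2}.
\end{equation}
We will need
\begin{align}
\label{norms}
 \langle aA+bB+cC+dD+e\rangle&=Sab+Tcd+d^2+e(a+b+c+d),\nonumber\\
 \langle Q+x(y-y')^2\rangle&=\langle Q\rangle+xQ(y').
\end{align}
As usual, eq.~(\ref{def}) is understood through its Feynman parameter representation.
For $S>0$ and $T\ge0$ the parametric integrand is positive, so the order of integration is immaterial.

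\subsection{Iterated integrals and monodromy}
\label{s:class}

Let $K_0$ be the field of algebraic functions of $s$ and $t$, and let $E_1,\dots,E_q$ be elliptic curves over $K_0$.
Let $K$ be the field generated over $K_0$ by their periods and the derivatives of these periods.
We call a function \emph{expressible on $E_1,\dots,E_q$} if it lies in a Liouvillian extension of $K$.
Such an extension is reached in finitely many steps.
Each step adjoins an algebraic element, a primitive of a closed one-form, or the exponential of such a primitive.

This class contains multiple polylogarithms with algebraic arguments, and iterated integrals of modular forms in the moduli of the $E_i$.
It contains incomplete elliptic integrals on the $E_i$ with algebraic end points, because these solve inhomogeneous Picard-Fuchs equations.
By the formula for the total differential in \cite{BDDPT}, it then contains all elliptic multiple polylogarithms on the $E_i$ whose arguments come from algebraic points.

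If a function $f(s,t)$ can be continued along all paths avoiding an algebraic curve, we denote by $\cW(f)$ the complex span of its continuations.
This is a representation of the fundamental group of the complement of that curve.
Its irreducible subquotients are called composition factors.
We write $\cW_L=\cW(S^LI_L)$.

\section{Elliptic curves}
\label{s:curves}

Our integration variables will be called $\rho$ and $v$. We set
\begin{equation}
 p=\rho+T,\qquad v_0=\rho-\frac{\rho^2}{S},\qquad
 W_1=\sqrt{\rho^2-4v},\qquad W_2=\sqrt{p^2-4v}.
\end{equation}
The value of $W_i$ at $v=\rho$ is denoted by $r_i$ and its value at $v=v_0$ by $R_i$:
\begin{align}
 r_1^2&=\rho(\rho-4), & r_2^2&=\rho^2-2(1+t)\rho+(1-t)^2,\nonumber\\
 R_1^2&=\rho(\kappa\rho-4), & R_2^2&=\kappa\rho^2-2(1+t)\rho+(1-t)^2 .
\end{align}
The three curves are
\begin{equation}
 E^{(a)}:\;w^2=r_1^2r_2^2,\qquad E^{(b)}:\;w^2=R_1^2R_2^2,\qquad E^{(c)}:\;w^2=r_1^2R_2^2 .
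\end{equation}
They are the curves of \cite{ACW2}.
The variable of the quartic polynomial used there equals $t-\rho$ for $(a)$ and $(c)$, and $t-\kappa\rho$ for $(b)$.
The coordinate $w$ is rescaled by a power of $\sqrt\kappa$.

Let $V^{(a)}$, $V^{(b)}$ and $V^{(c)}$ be the monodromy representations on the first homology groups. Consider the three loci
\begin{equation}
\label{loci}
 t=0,\qquad s=s_b=\frac{4(t-1)}{t-9},\qquad s=s_c=\frac{64}{(t-1)(t-9)} .
\end{equation}
On the first, the two zeros of $r_2^2$ meet.
On the second, a zero of $R_2^2$ meets $4/\kappa$.
On the third, a zero of $R_2^2$ meets $4$.
At a generic point of each locus exactly one curve degenerates, namely $E^{(a)}$, $E^{(b)}$ and $E^{(c)}$ in this order.
The local monodromy has infinite order for that curve and is trivial for the other two.

Hence the $j$-invariants are not constant, and each monodromy group is Zariski dense in $\mathrm{SL}_2$.
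No two of the representations become projectively isomorphic on a finite cover.
The curves are therefore pairwise non-isogenous, and by Goursat's lemma their joint monodromy is Zariski dense in $\mathrm{SL}_2^3$.

\section{The integral representation}
\label{s:rep}

In this section $S>0$ and $T\ge0$.

\subsection{The gluon loops}

For $\xi_1,\xi_2\ge0$ and $\rho>0$ let $Q=C+\xi_1A+\xi_2B+\rho$. By eq.~(\ref{norms})
\begin{equation}
\label{v}
 v:=\langle Q\rangle=\rho(1+\xi_1+\xi_2)+S\xi_1\xi_2
 =v_0+S\Big(\xi_1+\frac\rho S\Big)\Big(\xi_2+\frac\rho S\Big).
\end{equation}
Since $v-v_0$ is a product, any function $\phi$ of $v'=v(\xi')$ satisfies
\begin{equation}
\label{quadrant}
 \int_{\xi_1}^\infty d\xi_1'\int_{\xi_2}^\infty d\xi_2'\;\phi(v')
 =\frac1S\int_v^\infty dv'\,\ln\Big(\frac{v'-v_0}{v-v_0}\Big)\phi(v').
\end{equation}
We define the $n$-loop gluon ladder with first rung $1/Q$ by
\begin{equation}
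 \Lambda_n=S^n\int\prod_{j=1}^n\frac{d^4y_j}{\pi^2A_jB_j}\;
 \frac1{Q(y_1)\,y_{12}^2\cdots y_{n-1,n}^2\,D_n}.
\end{equation}
Apply eq.~(\ref{box}) to the loop $y_1$.
The Feynman parameters of $A$ and $B$ increase $\xi$ to $\xi'$ and thereby turn $Q$ into $Q'$.
Let $x$ be the parameter of the fourth propagator.
For $n=1$ the $x$-integral is $\int dx\,(x^2+px+v')^{-2}$.
For $n>1$ it is $\int dx\,(v'+xQ'(y_2))^{-2}=1/(v'Q'(y_2))$.
By induction and eq.~(\ref{quadrant}), $\Lambda_n$ depends on $\xi$ only through $v$, and
\begin{gather}
 \Lambda_1(v)=\int_v^\infty\frac{dv'}{v'-v_0}\,\Bub(v'),\qquad
 \Bub(v)=\int_0^\infty\frac{dx}{x^2+px+v},\nonumber\\
 \Lambda_{n+1}(v)=\int_v^\infty\frac{dv'}{v'-v_0}\int_{v'}^\infty\frac{dv''}{v''}\,\Lambda_n(v'').
\label{rec}
\end{gather}

\subsection{The top loop}

We apply eq.~(\ref{box}) to the loop $y_0$, with parameters $1,\xi_1,\xi_2,x$ for $C+1$, $A+1$, $B+1$ and $y_{01}^2+1$.
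Put $\sigma=1+\xi_1+\xi_2$ and $\mu=\sigma^2+S\xi_1\xi_2$.
By eq.~(\ref{norms}) the bracket in eq.~(\ref{box}) equals $xQ(y_1)$, where $Q$ is taken at
\begin{equation}
 \rho=x+2\sigma+\frac\mu x .
\end{equation}
This is a quadratic equation for $x$ with discriminant $(\rho-2\sigma)^2-4\mu=\rho^2-4v=W_1^2$.
Summing over its two solutions turns $dx/x^2$ into $(\rho-2\sigma)d\rho/(\mu W_1)$.
With $Q^{-2}=-\partial_\rho Q^{-1}$ at fixed $\xi$ we obtain
\begin{equation}
\label{top}
 S^{L-1}I_L=-\int d^2\xi\int d\rho\;\frac{\rho-2\sigma}{\mu W_1}\,\partial_\rho\Lambda_{L-1}
 =-4\,\mathrm{f.p.}\!\int d\rho\,d^2\xi\;\frac{\Lambda_{L-1}}{W_1^3}.
\end{equation}
The region is $\rho>0$, $W_1^2\ge0$, and f.p.\ denotes Hadamard's finite part at $W_1=0$.
The second equality is an integration by parts with $\partial_\rho[(\rho-2\sigma)/W_1]=-4\mu/W_1^3$.
It is justified in the appendix.

The last integrand depends on $\xi$ only through $v$, so eq.~(\ref{quadrant}) applies again, now with lower limit $v=\rho$.
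It produces the factor
\begin{equation}
 \ell=\ln\frac{v-v_0}{\rho-v_0}=\ln\Big(1+\frac{S(v-\rho)}{\rho^2}\Big).
\end{equation}
We integrate by parts in $v$, using $\partial_vW_1^{-1}=2W_1^{-3}$ and $\ell|_{v=\rho}=0$. This gives the convergent integral
\begin{equation}
\label{rep}
 S^LI_L=2\int_4^\infty d\rho\int_\rho^{\rho^2/4}\frac{dv}{W_1}\;\partial_v\big[\ell\,\Lambda_{L-1}(v)\big].
\end{equation}

\section{The system of differential equations}
\label{s:de}

\subsection{The gluon ladder}

We introduce $\lambda_1=\ln(v/v_0)$, $\lambda_2=\ln((v-v_0)/v_0)$ and
\begin{equation}
 \theta=\ln\frac{p+R_2}{p-R_2},\qquad
 \alpha=\ln\frac{p+W_2}{p-W_2},\qquad
 \beta=\ln\frac{R_2+W_2}{R_2-W_2}.
\end{equation}
Then $\Bub=\alpha/W_2$.
All functions in this subsection depend only on $\theta$ and $v/v_0$, and
\begin{equation}
\label{dab}
 d\alpha=\frac{R_2\,d\theta-p\,d\lambda_1}{W_2},\qquad
 d\beta=\frac{p\,d\theta-R_2\,d\lambda_2}{W_2}.
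\end{equation}
Write $\partial_1=v\partial_v$ and $\partial_2=(v-v_0)\partial_v$.
We set $h_0=1$, $h_1=\alpha$, $h_2=\lambda_1-\lambda_2$, and define $f_k$ and $g_k$ for $k\ge2$ by
\begin{equation}
 f_{2n}=R_2\Lambda_n,\qquad f_{2n-1}=\partial_\theta f_{2n},\qquad g_k=\partial_2f_{k+1}.
\end{equation}
These functions solve the linear system
\begin{align}
 dh_0&=0,\qquad dh_1=h_0\,d\alpha, & dh_2&=h_0\,(d\lambda_1-d\lambda_2),\nonumber\\
 df_2&=h_1\,d\beta+h_2\,d\theta, & dg_2&=-h_1\,d\alpha+h_2\,d\lambda_1,\nonumber\\
 df_k&=f_{k-1}\,d\theta+g_{k-1}\,d\lambda_2, & dg_k&=g_{k-1}\,d\theta+f_{k-1}\,d\lambda_1\qquad(k\ge3).
\label{sys}
\end{align}
To see this, note that eq.~(\ref{rec}) says
$\partial_2f_2=\alpha\,\partial_2\beta=-\alpha\,\partial_\theta\alpha$ and $\partial_1\partial_2f_{2n+2}=f_{2n}$.
All $f_k$ and $g_k$ vanish at $v=\infty$.
From eq.~(\ref{dab}) and $vR_2^2-(v-v_0)p^2=v_0W_2^2$ one finds that $\partial_2$ annihilates
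$\partial_\theta f_2-\alpha\,\partial_\theta\beta-h_2$.
This expression vanishes at $v=\infty$, which proves the equation for $f_2$.

Next, $\partial_1g_2=\partial_\theta f_2=-\alpha\,\partial_1\alpha+h_2$.
Since $\alpha^2\to-\pi^2$ at $v=\infty$, the sum $g_2+\alpha^2/2$ is independent of $\theta$.
This proves the equation for $g_2$.
It also gives $\partial_2\partial_\theta^2f_4=\partial_\theta g_2=\partial_2f_2$, hence $\partial_\theta^2f_4=f_2$.
The recursion commutes with $\partial_\theta$, so $\partial_\theta^2f_{2n+2}=f_{2n}$ for all $n$.
The last line of eq.~(\ref{sys}) follows.

By eq.~(\ref{dab}) the system is integrable. It has two sign symmetries.
Under $W_2\to-W_2$ only $h_1$ changes sign.
Under $R_2\to-R_2$ only the $f_{2n}$ and $g_{2n-1}$ change sign.
We call these components odd under the respective symmetry.
At generic points of $W_2=0$ and of $R_2=0$, the coefficients are holomorphic in $W_2$ and $R_2$.

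We will need a second solution, marked by a tilde.
It has $\tilde h_0=\tilde h_2=0$ and $\tilde h_1=1$, and all $\tilde f_k$ and $\tilde g_k$ vanish at $W_2=0$.
It exists because $\alpha$ and $\beta$ are constant on $W_2=0$.
The functions $\tilde\Lambda_n=\tilde f_{2n}/R_2$ are given by eq.~(\ref{rec}) with $\Bub$ replaced by $1/W_2$ and the upper limits of the $v$-integrals replaced by $p^2/4$.

\subsection{Integration kernels}

Let
\begin{gather}
 Y_1=\ln\frac{R_1-W_1}{R_1+W_1},\qquad Y_2=\ln\frac{\rho-W_1}{\rho+W_1},\qquad
 Y_3=\ln\frac{R_1W_2-R_2W_1}{R_1W_2+R_2W_1},\nonumber\\
 Y_4=\ln\frac{\rho W_2-pW_1}{\rho W_2+pW_1},\qquad Y_5=\ln\frac{W_2-W_1}{W_2+W_1}.
\end{gather}
The kernels $\omega_j=\partial_vY_j\,dv$ are, in this order,
\begin{equation}
 \frac{R_1\,dv}{(v-v_0)W_1},\quad \frac{\rho\,dv}{vW_1},\quad
 \frac{R_1R_2\,dv}{(v-v_0)W_1W_2},\quad \frac{\rho p\,dv}{vW_1W_2},\quad \frac{4\,dv}{W_1W_2}.
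\end{equation}
Eq.~(\ref{rep}) now reads
\begin{equation}
\label{F}
 S^LI_L=\int_4^\infty\frac{d\rho}{R_1R_2}\,F_L,\qquad
 F_L=2\int_\rho^{\rho^2/4}\big(f_{2L-2}+\ell\,g_{2L-3}\big)\,\omega_1 ,
\end{equation}
where for $L=2$ the symbol $g_1\omega_1$ stands for $-h_1\omega_3$.

The variable $z=W_1+W_2$ rationalises both roots, since $W_2-W_1=(p^2-\rho^2)/z$.
The points above $v=\infty$, $v=0$ and $v=v_0$ are $z=\infty$ and the nine points
\begin{equation}
\label{alphabet}
 \mathcal A=\{\,0,\;\pm\rho\pm p,\;\pm R_1\pm R_2\,\}.
\end{equation}
The logarithmic forms in $z$ with poles at these points make up a nine-dimensional space.
A basis is given by the $v$-differentials of $\lambda_1,\lambda_2,\alpha,\beta$ and by $\omega_1,\dots,\omega_5$.
The first four are even in $W_1$.
The $\omega_j$ are odd in $W_1$, and they are odd in $W_2$ precisely for $j\ge3$.

Let $\mathcal B$ be the set of components of eq.~(\ref{sys}) with $k\le2L-2$.
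We collect in a vector $U$ the functions
\begin{equation}
\label{U}
 U_\phi=\phi|_{v=\rho}\quad(\phi\in\mathcal B),\qquad
 U_{\phi,j}=\int_\rho^{\rho^2/4}\phi\,\omega_j\quad(\phi\in\mathcal B\cup\ell\mathcal B).
\end{equation}
Here $j\in\{3,4,5\}$ for $\phi=h_1$ and $\phi=\ell h_1$, and $j\in\{1,2\}$ otherwise.

\begin{lemma}
\label{l:U}
As a function of $(\rho,s,t)$, the vector $U$ satisfies $dU=\Omega U$, where $\Omega$ is strictly triangular.
The entries of $\Omega$ are constant linear combinations of $d\ln v_0$ and of $d\ln(x-x')$ with $x,x'\in\mathcal A\cup\{r_1+r_2\}$.
\end{lemma}

\begin{proof}
By eq.~(\ref{sys}) and $\ell=\lambda_2-\lambda_2|_{v=\rho}$, every $\phi\in\mathcal B\cup\ell\mathcal B$ satisfies $d\phi=\sum\phi'\,dX$.
Here $\phi'$ has lower weight, and $X$ is the logarithm of a rational function of $z$ with zeros and poles in $\mathcal A\cup\{\infty\}$.
This settles the components $U_\phi$.

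For the others, let $d'$ be the differential at fixed $z$ and put $\{X,Y\}=(d'X\,\partial_zY-\partial_zX\,d'Y)\,dz$.
Differentiating the integral and integrating by parts gives
\begin{equation}
\label{dU}
 dU_{\phi,j}=-\phi|_{v=\rho}\;d\big(Y_j|_{v=\rho}\big)+\sum\int\phi'\,\{X,Y_j\}.
\end{equation}
The upper end point does not contribute because $Y_j=0$ at $W_1=0$. We have
\begin{equation}
 \{\ln(z-x),\ln(z-x')\}=d\ln(x-x')\,\Big(\frac{dz}{z-x'}-\frac{dz}{z-x}\Big).
\end{equation}
Hence $\{X,Y_j\}$ lies in the nine-dimensional space, with coefficients of the stated form.

The bracket is the part of $dX\wedge dY_j$ with one leg along the fibre, so it does not depend on the choice of fibre coordinate.
It therefore inherits the parities of $X$ and $Y_j$.
It is odd in $W_1$, and it is odd in $W_2$ precisely when $\phi'$ is $h_1$ or $\ell h_1$.
Thus only integrals from the list (\ref{U}) occur in eq.~(\ref{dU}).
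\end{proof}

\subsection{Singularities}
\label{s:sing}

By lemma~\ref{l:U}, for generic $(s,t)$ the finite singular points in the $\rho$-plane lie in
\begin{equation}
 \Sigma=\{0,\;4,\;S,\;4/\kappa,\;-T,\;-T/2\}\cup\{r_2^2=0\}\cup\{R_2^2=0\}.
\end{equation}
At $\rho=4$ and at the zeros of $r_2^2$ no letter vanishes, so $\Omega$ is holomorphic there in $r_1$ and $r_2$.

We attach a square root $\chi$ to each component of $U$.
For $U_{\phi,j}$ it is the product of those $R_i$ under which $\phi\,\omega_j$ is odd.
For $U_\phi$ it is $r_1r_2$ if $\phi=h_1$, it is $r_1R_2$ if $\phi$ is odd in $R_2$, and it is $r_1$ otherwise.
By eqs.~(\ref{sys}) and (\ref{dU}), the forms $\Omega_{ik}\chi_k/\chi_i$ are invariant under the sign changes of $r_1$, $r_2$, $R_1$ and $R_2$.
The functions $U_i/\chi_i$ therefore satisfy a triangular system with rational coefficients.

Let $\mathbb S$ be the local system of its solutions.
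It has a filtration whose successive quotients have rank one and are spanned by $1/\chi$, where
\begin{equation}
\label{roots}
 \chi\in\{\,1,\;r_1,\;R_1,\;R_2,\;\;r_1r_2,\;R_1R_2,\;r_1R_2\,\}.
\end{equation}
This list does not depend on $L$.
The first four entries define curves of genus zero.
The last three define $E^{(a)}$, $E^{(b)}$ and $E^{(c)}$.
The root $r_1r_2$ occurs exactly once.
Hence the monodromy of $\mathbb S$ around $r_2^2=0$ is an involution whose $(-1)$-eigenspace has dimension one.

\section{Monodromy}
\label{s:mon}

\subsection{Integration cycles}
\label{s:upper}

Remove from the $(s,t)$-plane the curve on which points of $\Sigma$ collide or go to infinity, and let $\Gamma$ be the fundamental group of what remains.
For a local system $\mathbb L$ with singular points in $\Sigma$, let $H(\mathbb L)$ be the first homology group of $\mathbb C\setminus\Sigma$ with coefficients in $\mathbb L$, relative to a neighbourhood of infinity.
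It is a finite-dimensional representation of $\Gamma$.
The other relative homology groups vanish, so $H$ preserves exact sequences.

Each section of $\mathbb S$ determines a function $F_L/(R_1R_2)$ through eq.~(\ref{F}).
This function is $O(\rho^{-2})$ up to logarithms, because $\Omega$ is logarithmic and nilpotent.
Integration therefore defines a $\Gamma$-equivariant period map $\per$ from $H(\mathbb S)$ to functions of $(s,t)$.

Take the base point at $t<0$, $0<S<4$, where $\Sigma$ does not meet $(4,\infty)$.
The section given by eq.~(\ref{U}) changes sign around $\rho=4$.
The ray $[4,\infty)$ with this coefficient is thus one half of a loop from infinity around $4$.
It defines a class $\gamma\in H(\mathbb S)$ with $\per(\gamma)=S^LI_L$.
Consequently $\cW_L$ is a subquotient of $H(\mathbb S)$.

For a root $\chi\ne1$, the space $H(1/\chi)$ is the odd part of the homology of the double cover $w^2=\chi^2$, punctured above $\Sigma$ and taken relative to infinity.
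It differs from the homology of the compact curve only by pieces on which $\Gamma$ acts through permutations of finitely many points.
For $\chi=1$ only such pieces occur. From eq.~(\ref{roots}) we conclude:

\begin{lemma}
\label{l:upper}
Every composition factor of $\cW_L$ has finite monodromy or is one of $V^{(a)}$, $V^{(b)}$, $V^{(c)}$.
\end{lemma}

\subsection{A criterion for the presence of a curve}

Suppose that along a curve $Z$ in the $(s,t)$-plane exactly two singular points of $\mathbb L$ collide.
Suppose further that near the collision $\mathbb L$ is a direct sum of rank-one systems with monodromy $\pm1$ around each of the two points.
Let exactly one summand, spanned by $e$, be odd around both.
Let $M$ be the monodromy around $Z$, let $N=M^4-1$, and let $\delta$ be the short segment joining the two points.

The Picard-Lefschetz formula \cite{Pham} shows that the image of $N$ on $H(\mathbb L)$ lies in the span of $\delta\otimes e$.
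Indeed, $M^4$ is an even power of the twist along a circle around the two points.
For the other summands, this circle lifts to a separating curve on the local double cover, and the twist acts trivially.

\begin{lemma}
\label{l:crit}
In this situation, assume that $N\neq0$ on a composition factor $V$ of $H(\mathbb L)$, and that $P=\per(\delta\otimes e)$ is not identically zero.
Then $V$ is a composition factor of $\cW(P)$.
\end{lemma}

\begin{proof}
Since $V$ is irreducible and $N\ne0$ on $V$, there is $g\in\Gamma$ with $NgN\neq0$ on $V$, and hence on $H(\mathbb L)$.
As $N$ has rank one, $Ng(\delta\otimes e)=c\,\delta\otimes e$ with $c\ne0$.
Thus $Ng$ has a non-zero eigenvalue on $\cW(P)$, and $N\neq0$ on some composition factor of $\cW(P)$.
An operator of rank one is non-zero on at most one composition factor of $H(\mathbb L)$, so this factor is $V$.
\end{proof}

\subsection{The elliptic curve $E^{(a)}$}
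\label{s:a}

We first show that $V^{(a)}$ occurs in the span $\mathbb C[\Gamma]\gamma$.
The components $U_{h_0}$ and $U_{h_1}$ define a quotient $\mathbb L_a$ of $\mathbb S$ of rank two.
Its only finite singular points are $0$, $4$ and $(1\pm\sqrt t)^2$, and we fill in the other punctures.
The image of $\gamma$ is $[4,\infty)$ with coefficient $(1/r_1,\;\Bub(\rho)/r_1)$.

Continue $t$ through the upper half-plane towards $t=9$, where $(1-\sqrt t)^2$ meets $4$.
Here $p<0$, and $\Bub(\rho)$ equals $\pm2\pi i/r_2$ plus a holomorphic function.
The variation at $t=9$ is therefore a non-zero multiple of the segment with coefficient $(0,1/(r_1r_2))$.
This is a vanishing cycle of $E^{(a)}$ and generates $V^{(a)}$.

It remains to show that this factor survives the period map.
We use the locus $t=0$, where the zeros of $r_2^2$ meet at $\rho=1$.
For generic $s$ no other points of $\Sigma$ collide there.
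By section~\ref{s:sing}, the hypotheses of the previous subsection hold for $\mathbb S$.
Since $N\ne0$ on $V^{(a)}$, we have $N\neq0$ on $\mathbb C[\Gamma]\gamma$, and so $\delta\otimes e\in\mathbb C[\Gamma]\gamma$.

The odd section $e$ is obtained from eq.~(\ref{U}) by replacing $\phi$ with $\tilde\phi$ and the upper limit with $p^2/4$.
This solves the same system, because at the new end point either $\tilde\phi$ vanishes or $Y_j$ is constant.
After an integration by parts its period is
\begin{equation}
 P=-4\int_\delta d\rho\int_\rho^{p^2/4}\frac{dv}{W_1^3}\;\ell\,\tilde\Lambda_{L-1}.
\end{equation}
At $\rho=v=1$ and $t=0$ we have $W_1^2=-3$ and $v-v_0=1/S$.
Up to holomorphic factors which do not vanish at this point, $\ell$ is $v-\rho$ and $\tilde\Lambda_n$ is $(p^2/4-v)^{2n-3/2}$.
Up to such factors the inner integral is then $r_2^{4L-3}$, and $P$ is $t^{2L-1}$.
Hence $P\neq0$, and lemma~\ref{l:crit} shows that $V^{(a)}$ is a composition factor of $\cW_L$.

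\subsection{The double discontinuity}

For the other two curves we isolate a function which lies in $\cW_L$ for every $L$.

Eq.~(\ref{rep}) is linear in $\Bub$, and $t$ enters nowhere else.
The jump of $\Bub$ across the real $t$-axis is a constant multiple of $1/W_2$ for $p<-2\sqrt v$, and zero otherwise.
For $t>9$ the space $\cW_L$ therefore contains
\begin{equation}
 J=2\int_4^{(\sqrt t-1)^2}d\rho\int_\rho^{\min(\rho^2,\,p^2)/4}\frac{dv}{W_1}\;\partial_v\big[\ell\,\tilde\Lambda_{L-1}\big].
\end{equation}
The variable $s$ enters only through $\ell$ and through factors $1/(v-v_0)=S/(\rho^2-s(v-\rho))$ with $\rho\le v\le p^2/4$.
These are holomorphic for $s<4\rho^2/r_2^2$.
On the integration range this bound increases with $\rho$, and at $\rho=4$ it equals $s_c$.
So $J$ continues along the real axis up to $s=s_c$.
Any singularity there comes from an arbitrarily small neighbourhood of $\rho=4$.
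We denote by $\rho_c$ the zero of $R_2^2=r_2^2-4\rho^2/s$ which passes through $4$.

In this neighbourhood $v$ is close to $4$, while $v_0$ and $p^2/4$ are close to $(t-5)^2/4>4$.
The solution $\tilde\phi$ is therefore holomorphic in $R_2$.
Using the symmetry $R_2\to-R_2$ we split it into two solutions.
Let $\hat\phi$ be the one in which the $f_{2n}$ and $g_{2n-1}$ are even functions of $R_2$ and the other components are odd functions.
The remaining part contributes $r_1$ times a holomorphic function to the $\rho$-integrand and causes no singularity.

We have $\hat h_i=0$. For $s<s_c$ the root $R_2$ is imaginary and
\begin{equation}
 \tilde f_2=\beta=\pm2i\arctan\frac{W_2}{|R_2|}=\pm i\pi+(\text{odd in }R_2),
\end{equation}
so $\hat f_2=\pm i\pi$.
When $s$ encircles $s_c$, the function $J$ changes by
\begin{equation}
\label{dd}
 \pm2\int_4^{\rho_c}\frac{d\rho}{R_1R_2}\,\hat F_L ,
\end{equation}
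where $\hat F_L$ is eq.~(\ref{F}) evaluated on $\hat\phi$.

Now move $(s,t)$ parallel to the curve $s=s_c$, so close to it that the segment from $4$ to $\rho_c$ stays short.
Up to sign, this only transports the solution $\hat\phi$ in eq.~(\ref{dd}).
We may compute the transport at $\rho=v=4$ and $R_2=0$.
There eq.~(\ref{sys}) reduces to
\begin{equation}
 d\hat f_2=0,\qquad d\hat g_{2n-1}=\hat f_{2n-2}\,d\lambda_1,\qquad d\hat f_{2n}=\hat g_{2n-1}\,d\lambda_2,
 \qquad \frac v{v_0}=\frac{16}{(t-5)^2}.
\end{equation}
Both $d\lambda_1$ and $d\lambda_2$ have residue $-2$ at $t=5$.
The monodromy $M_5$ around this point thus acts on the $2L-3$ components $\hat f_2,\hat g_3,\dots,\hat f_{2L-2}$ as a single unipotent Jordan block.
We apply $(M_5^2-1)^{2L-4}$, where the square removes possible signs.
Since $\hat f_2\ne0$, this leaves the solution in which $f_{2L-2}$ is a non-zero constant and all other components vanish.
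We conclude that for every $L\ge2$
\begin{equation}
\label{Delta}
 \Delta=\int_4^{\rho_c}\frac{d\rho}{R_1R_2}\,G\;\in\;\cW_L,\qquad
 G=\int_\rho^{\rho^2/4}\omega_1=\ln\frac{R_1+r_1}{R_1-r_1}.
\end{equation}

\subsection{The elliptic curves $E^{(b)}$ and $E^{(c)}$}
\label{s:bc}

Fix $t>9$ and let $s$ increase from $s_c$ to $s_b$.
Then $\rho_c$ increases from $4$ to $(t-1)/2$.
At $\rho=\rho_c$ we have $R_1^2=\rho^2-p^2=(t-1)(2\rho_c+1-t)<0$.
Since $R_1^2/\rho$ is linear in $\rho$ and negative at $\rho=0$, we have $R_1^2<0$ on the whole segment. Hence
\begin{equation}
\label{Dreal}
 \Delta=\pm2\int_4^{\rho_c}\frac{d\rho}{|R_1R_2|}\,\arctan\frac{r_1}{|R_1|}\;\neq\;0 .
\end{equation}
At $s=s_b$ the end point $\rho_c$ meets the zero $4/\kappa$ of $R_1^2$.
Near this zero, $\arctan(r_1/|R_1|)/|R_1|$ equals $\pi/(2|R_1|)$ plus a holomorphic function.
The variation of $\Delta$ around $s_b$ is therefore a non-zero multiple of
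\begin{equation}
 \int_{\rho_c}^{4/\kappa}\frac{d\rho}{R_1R_2}.
\end{equation}
This is a half-period of $E^{(b)}$, so $V^{(b)}\subset\cW_L$.

Finally let $\mathbb L_c$ be the local system spanned by $1/(R_1R_2)$ and $G/(R_1R_2)$.
Up to additive constants, $G$ changes sign with $r_1$ and with $R_1$.
The two rank-one pieces of $\mathbb L_c$ thus belong to the roots $R_1R_2$ and $r_1R_2$, and $V^{(c)}$ is a composition factor of $H(\mathbb L_c)$.

At a generic point of $s=s_c$ only the points $4$ and $\rho_c$ of $\Sigma$ collide.
The section $1/(R_1R_2)$ is even around $4$, while $e=G/(R_1R_2)$ is odd around both points.
We have $N\neq0$ on $V^{(c)}$ by section~\ref{s:curves}, and $\per(\delta\otimes e)=\Delta\ne0$.
By lemma~\ref{l:crit}, $V^{(c)}$ is a composition factor of $\cW(\Delta)\subset\cW_L$.

\section{Results}
\label{s:res}

\subsection{The integrals}

\begin{theorem}
\label{t:1}
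Let $L\ge2$, $s\notin[0,\infty)$ and $t\notin[9,\infty)$. Then $I_L$ is finite and
\begin{equation}
 I_L=\frac{2}{(-s)^L}\int_4^\infty d\rho\int_\rho^{\rho^2/4}\frac{dv}{\sqrt{\rho^2-4v}}\;
 \partial_v\Big[\ln\Big(1-\frac{s(v-\rho)}{\rho^2}\Big)\Lambda_{L-1}(v)\Big],
\end{equation}
with $\Lambda_n$ given by eq.~(\ref{rec}).
Twice the inner integral equals $F_L/(R_1R_2)$.
Here $F_L$ is a combination of multiple polylogarithms in $z$ of uniform weight $2L-1$, with the alphabet (\ref{alphabet}).
\end{theorem}

\begin{proof}
The formula is eq.~(\ref{rep}), and its domain of validity is established in the appendix.
By the $v$-components of eq.~(\ref{sys}), $f_k$ and $g_k$ are iterated integrals of weight $k$ of logarithmic forms in $z$.
Their base point is $z=\infty$, where $h_1=\pm i\pi$ counts as weight one.
Eq.~(\ref{F}) adds one further logarithmic integration.
\end{proof}

The physical region is reached as the boundary value $s\to s+i0$.
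For the double box the theorem gives
\begin{equation}
 I_2=\frac2{s^2}\int_4^\infty d\rho\int_\rho^{\rho^2/4}dv\;\frac{\Lambda_1(v)-\ell\,\Bub(v)}{(v-v_0)\sqrt{\rho^2-4v}} .
\end{equation}
The representation of the same function in \cite{ACW2} has several hundred terms and $47$ integration kernels.
Each further loop adds just the two integrations of eq.~(\ref{rec}).

\subsection{The elliptic curves which are needed}

\begin{theorem}
\label{t:2}
For every $L\geq2$, the composition factors of $\cW_L$ with infinite monodromy are, apart from multiplicities, exactly $V^{(a)}$, $V^{(b)}$ and $V^{(c)}$.
The identity component of the Zariski closure of the monodromy group, divided by its unipotent radical, is $\mathrm{SL}_2^3$.
\end{theorem}

\begin{proof}
The first statement combines lemma~\ref{l:upper} with sections~\ref{s:a} and \ref{s:bc}.
The quotient by the unipotent radical is the image of the group on the direct sum of the composition factors.
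Its identity component was determined in section~\ref{s:curves}.
\end{proof}

The last theorem uses three standard facts.
\begin{enumerate}
\item[(i)] Periods of a family of connections with regular singularities satisfy a system with regular singularities \cite{Deligne1}.
Such a system is determined by its monodromy, and the monodromy group is Zariski dense in the differential Galois group \cite{Deligne1,vdPS}.
\item[(ii)] If all solutions of an integrable linear system lie in a Liouvillian extension of $K$, then its Galois group over $K$ has a solvable identity component \cite{Kolchin,vdPS}.
\item[(iii)] Two families of elliptic curves with non-constant $j$-invariants and isomorphic monodromy representations are isogenous \cite[\S4.4]{Deligne2}.
\end{enumerate}

\begin{theorem}
\label{t:3}
Let $L\geq 2$.
Then $I_L$ is a linear combination of iterated integrals whose kernels and coefficients are rational in algebraic functions, in the periods of $E^{(a)}$, $E^{(b)}$, $E^{(c)}$, and in the derivatives of these periods.
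Moreover, $I_L$ is expressible on $E_1,\dots,E_q$ if and only if each of $E^{(a)}$, $E^{(b)}$, $E^{(c)}$ is isogenous to one of the $E_i$.
In that case $q\ge3$.
\end{theorem}

\begin{proof}
By (i) and theorem~\ref{t:2}, the system with solution space $\cW_L$ can be made block triangular over $K_0$.
Each diagonal block is zero or is the Picard-Fuchs system of one of the three curves.
Multiplying by the inverse period matrices makes the system strictly triangular, and it is then solved by iterated integrals \cite{Chen}.
This proves the first statement.
It also proves the ``if'' part, because isogenous curves have the same period field over $K_0$.

Conversely, let $I_L$ be expressible on $E_1,\dots,E_q$.
We may add all conjugates of the $E_i$ over $\mathbb C(s,t)$.
This does not affect the claim, since our three curves are defined over $\mathbb C(s,t)$.
The field $K$ is then stable under monodromy, so every element of $\cW_L$ is Liouvillian over $K$.
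Let $V$ be one of $V^{(a)}$, $V^{(b)}$, $V^{(c)}$.
By theorem~\ref{t:2} it is a subquotient of $\cW_L$.
By (ii), its Galois group over $K$ has a solvable identity component.

This group is a normal subgroup of the Galois group of $V$ over $K_0$, which is $\mathrm{SL}_2$. It is therefore finite.
By Goursat's lemma, $V$ is projectively isomorphic on a finite cover to the monodromy representation of some $E_i$.
On a further finite cover the two representations are isomorphic, and (iii) gives the isogeny.
The three curves are pairwise non-isogenous, so $q\ge3$.
\end{proof}

By section~\ref{s:class}, no $I_L$ can be written in terms of elliptic multiple polylogarithms and iterated integrals of modular forms on one or two curves.
This holds for any choice of these curves and of algebraic arguments.
For $L=2$ it proves the expectation of \cite{ACW2} in a stronger form.

\section{Conclusions}
\label{s:con}

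We extended the planar double box with a closed top loop to ladders with any number of loops and evaluated them as one-fold integrals of multiple polylogarithms.
The calculation closes because the gluon loops and the top loop depend on the Feynman parameters of the rails only through the single combination $v$ of eq.~(\ref{v}).
Additional loops raise the weight, but they produce no new elliptic curve, no curve of higher genus and no Calabi-Yau manifold.
At the same time, each of the three curves of the double box is needed at every loop order.

Our results concern the scalar ladders in four dimensions.
For $L\geq3$ we have not treated the other master integrals of these families or higher orders in $\eps$, and these may involve further geometries.
Lemma~\ref{l:crit} needs only the local behaviour of one discontinuity, so it may also help to decide which curves survive in complete amplitudes.

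\begin{appendix}
\section{Convergence}

Let $S>0$ and $T\ge0$.
We have $\Bub(v)\le\pi/(2\sqrt v)$, so all integrals in eq.~(\ref{rec}) converge.
For $\rho\ge2S$ we also have $v-v_0\ge v+\rho^2/(2S)$. Induction gives
\begin{equation}
 \Lambda_n=O\big(\min(\rho^{-1},v^{-1/2})\big),\qquad (v-v_0)\,\partial_v\Lambda_n=O(v^{-1/2}).
\end{equation}
On the domain of eq.~(\ref{rep}) we have $0\le\ell\le\ln(1+S/4)$.
The $v$-integral of the absolute value of each term is therefore $O(\rho^{-2})$, and eq.~(\ref{rep}) converges absolutely.

To justify eq.~(\ref{top}), insert into its first integral a smooth decreasing cutoff $c(\rho/\rho_0)$, equal to $1$ for $\rho\le\rho_0$ and to $0$ for $\rho\ge2\rho_0$.
Since $W_1^2\ge0$ implies $\sigma\le\rho/4$, the region is now compact.
The surface $W_1^2=0$ is smooth and transversal to the faces $\xi_i=0$.
The steps leading to eq.~(\ref{rep}) are then identities between distributions.

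The derivative of the cutoff gives one extra term.
We have $\int d\rho\,(\rho-2\sigma)/W_1\le2\rho_0$ and $\int d^2\xi/\mu=O(\ln\rho_0)$, so this term is $O(\rho_0^{-1}\ln\rho_0)$.
Let $\rho_0\to\infty$.
Monotone convergence on the left and dominated convergence on the right prove eq.~(\ref{rep}) and the finiteness of $I_L$.

Finally let $s$ and $t$ range over compact subsets of $\mathbb C\setminus[0,\infty)$ and $\mathbb C\setminus[9,\infty)$.
For $v\ge\rho\ge4$ and $x\geq0$ we have $x^2+(\rho+1)x+v\ge9x$.
Hence there is a constant $c_0>0$ with
\begin{equation}
 |x^2+px+v|\ge c_0\big(x^2+(\rho+1)x+v\big),\qquad |\rho^2-s(v-\rho)|\ge c_0(\rho^2+v-\rho).
\end{equation}
Every term of eq.~(\ref{rep}) is then bounded by a constant times its absolute value at $s=-1$, $t=0$.
The formula thus extends holomorphically to the domain of theorem~\ref{t:1}.
\end{appendix}

{\footnotesize
\begin{thebibliography}{99}
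\bibitem{ACW1} L.~Adams, E.~Chaubey and S.~Weinzierl, Phys. Rev. Lett. {\bf 121}, 142001 (2018), arXiv:1804.11144.
\bibitem{ACW2} L.~Adams, E.~Chaubey and S.~Weinzierl, JHEP {\bf 10}, 206 (2018), arXiv:1806.04981.
\bibitem{Badger} S.~Badger, E.~Chaubey, H.~B. Hartanto and R.~Marzucca, JHEP {\bf 06}, 163 (2021), arXiv:2102.13450.
\bibitem{MW} H.~M\"uller and S.~Weinzierl, JHEP {\bf 07}, 101 (2022), arXiv:2205.04818.
\bibitem{Buccioni} F.~Buccioni, C.~Nega, B.~Sauer, L.~Tancredi and F.~J. Wagner, (2026), arXiv:2610.32543.
\bibitem{traintracks} J.~L. Bourjaily, Y.-H. He, A.~J. McLeod, M.~von Hippel and M.~Wilhelm, Phys. Rev. Lett. {\bf 121}, 071603 (2018), arXiv:1805.09326.
\bibitem{UD} N.~I. Ussyukina and A.~I. Davydychev, Phys. Lett. {\bf B305}, 136 (1993).
\bibitem{ladders} A.~McLeod, R.~Morales, M.~von Hippel, M.~Wilhelm and C.~Zhang, JHEP {\bf 05}, 236 (2023), arXiv:2301.07965.
\bibitem{CHT} Q.~Cao, S.~He and Y.~Tang, (2023), arXiv:2301.07834.
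\bibitem{BL} F.~Brown and A.~Levin, (2011), arXiv:1110.6917.
\bibitem{BDDPT} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante and L.~Tancredi, JHEP {\bf 08}, 014 (2018), arXiv:1803.10256.
\bibitem{dbox} J.~L. Bourjaily, A.~J. McLeod, M.~Spradlin, M.~von Hippel and M.~Wilhelm, Phys. Rev. Lett. {\bf 120}, 121603 (2018), arXiv:1712.02785.
\bibitem{HM} M.~Hidding and F.~Moriello, (2017), arXiv:1712.04441.
\bibitem{CHH} S.~Caron-Huot and J.~M. Henn, JHEP {\bf 06}, 114 (2014), arXiv:1404.2922.
\bibitem{Mandelstam} S.~Mandelstam, Phys. Rev. {\bf 112}, 1344 (1958).
\bibitem{Pham} F.~Pham, {\em Singularities of Integrals} (Springer, 2011).
\bibitem{BD} F.~Brown and C.~Duhr, (2020), arXiv:2006.09413.
\bibitem{MS} A.~McCune and M.~D. Schwartz, (2026), arXiv:2610.38725.
\bibitem{Deligne1} P.~Deligne, {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lect. Notes Math. {\bf 163} (Springer, 1970).
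\bibitem{vdPS} M.~van der Put and M.~F. Singer, {\em Galois Theory of Linear Differential Equations} (Springer, 2003).
\bibitem{Kolchin} E.~R. Kolchin, {\em Differential Algebra and Algebraic Groups} (Academic Press, 1973).
\bibitem{Deligne2} P.~Deligne, Publ. Math. IH\'ES {\bf 40}, 5 (1971).
\bibitem{Chen} K.-T. Chen, Bull. Amer. Math. Soc. {\bf 83}, 831 (1977).
\end{thebibliography}
}

\end{document}
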